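\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exceptional points of $E_2$-quasi-exactly solvable models at all levels and of the complex Mathieu equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number, order and arrangement of the real exceptional points of the algebraic energies of the non-Hermitian Hamiltonian $J^2+\zeta uvJ+2i\zeta N(u^2-v^2)$ at every quantization level $2N$. For $\zeta>0$ there are exactly $2N-1$ of them. They are of second order and alternate between the even and odd solutions, and energies that have become complex never return to the real axis. An exact flow equation in $N$ shows that each critical value of $(N-1/4)\zeta$ decreases strictly to its double scaling limit, and it yields the leading correction. For the limiting complex Mathieu equation we prove, at all couplings, the pattern of periodic eigenvalues conjectured by Veliev.
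\end{abstract}

\section{Introduction}

In \cite{F2} Fring constructed a non-Hermitian $E_2$-quasi-exactly solvable model that tends to the complex Mathieu Hamiltonian in a double scaling limit. Its exceptional points were obtained numerically up to the level $2N=6$, and they appeared to approach the Mathieu values from above. Similar level-by-level computations exist for the related models of \cite{BQR,F1} and for the family in \cite{F3} that interpolates between them. These computations leave open how many exceptional points occur at a general level, whether three energies can merge, and whether a broken $\mathcal{PT}$-symmetry can be restored at larger coupling.

The same questions arise for the Mathieu potential $2ig\cos2\theta$. Its double points have long been studied numerically and asymptotically \cite{MG,BC,HG}. Veliev gave a rigorous description for $g<2$, a range that contains the first of them \cite{V1}. For general $g$ he controlled the high-lying eigenvalues and showed that the critical couplings form a discrete set. He conjectured that the periodic eigenvalues leave the real axis pair by pair, from the bottom upwards \cite[Conjecture 3]{V2}.

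Here we answer these questions for all levels and all real couplings. We write the quantization conditions as $F(E)=\pm1$, where $F$ is an entire function with only real zeros. We then show, by means of an exact Jacobian identity, that the moduli of the critical values of $F$ decrease with the coupling.

Several ingredients have precedents. The reduction of the Whittaker--Hill equation to three-term relations is classical \cite{MW,HV}. Functional relations between Wronskians of subdominant Mathieu solutions go back to Zamolodchikov \cite{Z}. Comparing the moduli of two conjugate entire functions is the Hermite--Biehler argument \cite{L}, which also underlies the reality proofs in \cite{DDT,S}. Our Jacobian identity is a counterpart, for exact Wronskians, of the relation between the two WKB actions of the Mathieu equation \cite{DU,BDU}. The real spectral locus of the quasi-exactly solvable quartic oscillator was described by different means in \cite{EG}.

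The paper is arranged as follows. In section 2 we recall the model and state the results. In section 3 we derive the functional relations and the Jacobian identity. Section 4 treats the exceptional points at finite $N$ and section 5 the double scaling limit. Section 6 contains our conclusions.

\section{The model and its exceptional points}

With the $E_2$-generators realized as $J=-i\partial_\theta$, $u=\sin\theta$, $v=\cos\theta$, the Hamiltonian of \cite{F2} reads
\begin{equation}
\mathcal H_N=J^2+\zeta uvJ+2i\zeta N(u^2-v^2).
\end{equation}
The shift $\theta\to\theta+\pi/2$ reverses the sign of $\zeta$, so we take $\zeta>0$. We abbreviate
\begin{equation}
M=2N,\qquad s=2M-1,\qquad a=\zeta/4,\qquad g=as=(N-1/4)\zeta .
\end{equation}
A gauge transformation removes the first derivative,
\begin{equation}
h:=e^{-\frac{ia}{2}\cos2\theta}\,\mathcal H_N\,e^{\frac{ia}{2}\cos2\theta}
=-\partial_\theta^2-a^2\sin^22\theta-2ig\cos2\theta . \label{h}
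\end{equation}
We treat two cases in parallel. In the \emph{finite case} $a>0$, $s>1$ is any real number, and we put $\tau=\log a$. In the \emph{Mathieu case} $a=0$, $g>0$, and we put $\tau=\log g$.

The $\pi$-periodic functions split into an even and an odd sector. They are spanned by $b_n=i^ne^{\frac{ia}{2}\cos2\theta}\cos2n\theta$ with $n\ge0$, and by the same functions with $\sin 2n\theta$ in place of $\cos2n\theta$ and $n\ge1$. In both sectors
\begin{equation}
hb_n=4n^2b_n+2a(n+1-M)b_{n+1}+2a(n+M-1)b_{n-1},\qquad n\ge1, \label{tri}
\end{equation}
and in the even sector $hb_0=4a(1-M)b_1$. The product of the two matrix entries that link $n-1$ and $n$ is therefore
\begin{equation}
\beta_n=4a^2\left[n(n-1)-M(M-1)\right], \label{beta}
\end{equation}
except that $\beta_1$ is doubled.

For integer $M$ the $b_n$ with $n<M$ span invariant subspaces. Their characteristic polynomials are constant multiples of the polynomials $P_M(E)$ and $Q_M(E)$ of \cite{F2}, of degrees $M$ and $M-1$. We call their $2M-1$ roots the \emph{algebraic energies} and denote their discriminants by $\Delta^c_M$ and $\Delta^s_M$. For $M\in\mathbb N+\frac12$ the same truncation occurs for antiperiodic functions, with half-integer $n$, and again gives $2M-1$ algebraic energies.

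We shall prove three statements. Multiplicities are always algebraic.

\medskip\noindent
\textbf{(A) Finite levels.} \emph{For every integer $M=2N\ge2$ there are numbers $0<\zeta_1(N)<\dots<\zeta_{M-1}(N)$ with the following properties.}
\begin{itemize}\itshape
\item The positive zeros of $\Delta_M^c$ are the $\zeta_k$ with $k$ odd, and those of $\Delta^s_M$ are the $\zeta_k$ with $k$ even. All these zeros are simple.
\item At $\zeta_k$ two energies that start from $4(k-1)^2$ and $4k^2$ at $\zeta=0$ merge in a Jordan block of size two. They are real for $\zeta\le\zeta_k$ and non-real for all $\zeta>\zeta_k$.
\item There are no other coincidences among the algebraic energies for $\zeta>0$. The one remaining algebraic energy and the rest of the $\pi$-periodic spectrum are always real.
\end{itemize}
\emph{For $M=\frac32,\frac52,\dots$ the algebraic energies are non-real and distinct for all $\zeta>0$.}

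\medskip\noindent
\textbf{(B) The Mathieu case.} \emph{There are numbers $0<g_1^\infty<g_2^\infty<\dots\to\infty$ with the following properties. At $g=g_k^\infty$ exactly $2k-2$ of the $\pi$-periodic eigenvalues are non-real, the lowest real eigenvalue $E_k^\infty\ge2$ is double, and all others are simple. For $g_k^\infty<g<g_{k+1}^\infty$, with $g_0^\infty=0$, all are simple and exactly $2k$ are non-real. Moreover, for every $g>0$ and every real quasi-momentum, any multiple Bloch eigenvalue is real and exactly double. The antiperiodic eigenvalues are all non-real and simple.}

\medskip\noindent
\textbf{(C) The double scaling limit.} \emph{For each $k$ the sequence $(N-1/4)\zeta_k(N)$, $2N=k+1,k+2,\dots$, decreases strictly to $g_k^\infty$. For large $N$ it is given by a convergent power series in $(4N-1)^{-2}$, which begins}
\begin{equation}
\left(N-\tfrac14\right)\zeta_k(N)=g_k^\infty\left[1+\frac{E_k^\infty-1}{6(4N-1)^2}+O(N^{-4})\right]. \label{rate}
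\end{equation}

With $g=\sqrt{4V^2-1}$, the first part of (B) is the pattern of critical points conjectured in \cite{V2} for the optical potential $4\cos^2x+4iV\sin2x$. The non-reality in the last sentence of (A) was observed at the lowest levels in \cite{BQR}.

\section{Functional relations and a Jacobian identity}

We use the following standard facts on entire functions of order at most $1/2$, see \cite{L}. Such a function is a constant times the product over its zeros, with no exponential factors. An entire quotient of two such functions again has order at most $1/2$. By the Phragm\'en--Lindel\"of principle, such a function is constant if it is bounded on two distinct rays from the origin.

\subsection{The subdominant solution}

Setting $\theta=\pi/4+ix$ turns $hy=Ey$ into
\begin{equation}
y''=Uy,\qquad U=E+a^2\cosh^22x+2g\sinh2x. \label{ode}
\end{equation}
The points $\theta=0$ and $\theta=\pi/2$ become $x=\omega$ and $x=-\omega$, where $\omega=i\pi/4$. We write $[y_1,y_2]=y_1y_2'-y_1'y_2$.

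Let $z=e^{2x}$ in the finite case and $z=e^x$ in the Mathieu case. Then $Y=z^{1/2}y$ satisfies $Y_{zz}=(a^2/16+g/(4z)+\rho)Y$ or $Y_{zz}=(g+\rho)Y$, respectively, with $\rho=O((1+|E|)z^{-2})$. This is an irregular singularity of rank one. By \cite[Ch.~7, Theorems 2.1 and 2.2]{O} there is a unique solution $f$ with
\begin{equation}
f\sim e^{-az/4}z^{-M}\quad(|\im x|<3\pi/4),\qquad\text{or}\qquad
f\sim e^{-\sqrt g\,z}z^{-1/2}\quad(|\im x|<3\pi/2), \label{f}
\end{equation}
as $\re x\to\infty$, and these asymptotics may be differentiated. In the finite case there is also a solution $\tilde f\sim e^{az/4}z^{M-1}$ in $|\im x+\pi/2|<3\pi/4$, and $[f,\tilde f]=a$.

For real $z\ge z_0$ the ratio of $f$ to its leading term solves a Volterra equation. The $n$-th term of its Neumann series is bounded by $(C(1+|E|)/z)^n/n!$, uniformly for parameters in a small complex neighbourhood of given real values. Hence $f$ is entire in $E$ and holomorphic in the parameters, and the same holds for $\tilde f$. At $z=z_0+|E|^{1/2}$ the bound gives $|f|+|f'|\le\exp(C|E|^{1/2})$ for large $|E|$. Any fixed $x$ is reached from there along a path of length $O(\log|E|)$ on which $U=O(|E|)$. By Gronwall's inequality $f(x)$ and $f'(x)$ therefore have order at most $1/2$ in $E$. By Cauchy's estimate so do their derivatives with respect to the parameters.

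\subsection{Functional relations}

Equation (\ref{ode}) is invariant under the reflections $(\iota_\pm y)(x)=y(\pm2\omega-x)$. We put $f_\pm=\iota_\pm f$ and define
\begin{equation}
W_\pm=[f,f_\pm]=-2f(\pm\omega)f'(\pm\omega),\qquad iS=[f_+,f_-],\qquad F=\frac{W_+-W_-}{iS}.
\end{equation}
For real parameters $W_-(E)=\overline{W_+(\bar E)}$, and $S$ and $F$ are real on the real axis.

The Hill discriminant $D(E)$ is the trace of $\iota_+\iota_-$ on the solution space. For generic $E$ we may use the basis $f,f_+$, which $\iota_+$ interchanges. The linear relation between three solutions, $W_+f_-=W_-f_+-iSf$, gives $\iota_-f$. Applying $\iota_-$ to that relation gives $W_-\iota_-f_+=W_+f+iSf_-$. Adding the two off-diagonal entries of $\iota_-$ we obtain
\begin{equation}
W_+W_-D=W_+^2+W_-^2+S^2. \label{D}
\end{equation}

The even and odd sectors are the Neumann and Dirichlet problems on $0\le\theta\le\pi/2$. Let $\chi^c(E)$ be the Wronskian of the two solutions with Cauchy data $(1,0)$ at $\omega$ and at $-\omega$. Define $\chi^s(E)$ likewise with data $(0,1)$. These functions have order at most $1/2$, and their zeros are the eigenvalues of the two sectors, with multiplicities. The solutions $f+f_\pm$ and $f-f_\pm$ have Cauchy data $(2f(\pm\omega),0)$ and $(0,2f'(\pm\omega))$ at $\pm\omega$. Expanding $[f+f_+,f+f_-]$ and $[f-f_+,f-f_-]$ thus yields
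\begin{equation}
iS(1-F)=4f(\omega)f(-\omega)\chi^c,\qquad iS(1+F)=4f'(\omega)f'(-\omega)\chi^s. \label{chi}
\end{equation}

We also need $W_\pm$ for large $E$ with $|\arg E|\le\pi/4$, again uniformly in a small complex neighbourhood of the parameters. Take the path from $+\infty$ to $1$ along the real axis, and from there straight to $\pm\omega$. Along it $\re\int\sqrt U\,dx$ is monotone and $\int|U^{-1/4}(U^{-1/4})''\,dx|=O(|E|^{-1/2})$. The Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{O} bounds the relative errors of the WKB approximations to $f$ and $f'$ by a quantity of this order. Hence
\[
\log W_\pm=2\lim_{X\to\infty}\Big[\int_0^X\sqrt U\,dx+\log f(X)+\tfrac14\log U(X)\Big]\mp\frac{i\pi}{2}\sqrt E+O(1).
\]
In the finite case let $U_0=E+a^2e^{4x}/4$. On $x\ge0$ the difference $\sqrt U-\sqrt{U_0}-s$ is both $O(1)$ and $O(|E|^{1/2}e^{-2x})$, so its integral is $O(\log|E|)$. In the Mathieu case let $U_0=E+ge^{2x}$, for which $\sqrt U-\sqrt{U_0}$ has a bounded integral. The integral of $\sqrt{U_0}$ is elementary, and we find
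\begin{equation}
\log W_\pm=\Lambda(E)-\sqrt E\left(\tau\pm\frac{i\pi}2\right)+O(\log|E|). \label{asy}
\end{equation}
Here $\Lambda=\sqrt E\,(\log(4\sqrt E)-1)$ in the finite case and $\Lambda=\sqrt E\,(\log(4E)-2)$ in the Mathieu case.

\subsection{The zeros of $W_\pm$ and $S$}

From now on the parameters are real. Suppose that $W_+(E)=0$, that is, $f(\omega)f'(\omega)=0$. On the ray $x=\omega+t$, $t\ge0$, we have $\im U=\im E+2g\cosh2t$, and $\bar ff'\to0$ by (\ref{f}). Integrating $(\im\bar ff')'=|f|^2\im U$ gives
\[
\int_0^\infty(\im E+2g\cosh2t)|f|^2dt=0,
\]
so that $\im E<0$.

Next take the curve $\sinh2x=i+r^2$, $r\ge0$, which runs from $\omega$ to $+\infty$ in the strip $0\le\im x\le\pi/4$. The variable $r$ is a local coordinate at $\omega$, and (\ref{ode}) becomes
\[
-Ef=\left[-(r\partial_r)^2+a^2r^4+2gr^2\right]f+2i\left[-\partial_r^2+a^2r^2+g\right]f .
\]
We multiply by $\bar f$ and integrate over $r>0$. The boundary terms vanish, so the last term contributes a purely imaginary number. The real part is
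\[
-\re E\int|f|^2dr=\int\left(r^2|f_r|^2+\left(a^2r^4+2gr^2-\tfrac12\right)|f|^2\right)dr .
\]
Thus the zeros $w_j$ of $W_+$, of which there are infinitely many by (\ref{asy}), satisfy
\begin{equation}
\im w_j<0,\qquad\re w_j<1/2. \label{w}
\end{equation}

The product formula now gives $|W_+|>|W_-|$ for $\im E>0$, and the reverse inequality for $\im E<0$. Define $\varphi$, up to a multiple of $\pi$, by $W_-/W_+=e^{2i\varphi}$. On the real axis $\varphi$ is real and
\begin{equation}
\varphi_E=\sum_j\frac{|\im w_j|}{|E-w_j|^2}>0. \label{phi}
\end{equation}
Consequently $W_+-e^{i\alpha}W_-$ has only real and simple zeros for every real $\alpha$. Moreover $\varphi$ maps $\mathbb R$ onto $\mathbb R$. It is unbounded above by (\ref{asy}), and each $w_j$ contributes more than $\pi/2$ to its increase on $(-\infty,1/2)$.

We turn to $S$, noting that $iS=[f,f(\cdot+i\pi)]$. In the Mathieu case (\ref{f}) gives $S^2=4g$. In the finite case we compare asymptotics on $\im x=-\pi/2$ and obtain
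\begin{equation}
f(x+i\pi)=e^{-2\pi iM}f(x)+\frac{iS}{a}\tilde f(x). \label{stokes}
\end{equation}
Applying $\iota_-$ and taking the Wronskian with $f$ leads to
\begin{equation}
W_+-e^{-2\pi iM}W_-=SK, \label{div}
\end{equation}
with $K$ entire in $E$ and holomorphic in the parameters. So the zeros of $S$ are real and simple, and $\varphi\equiv\pi M\pmod\pi$ at each of them.

These zeros are precisely the eigenvalues $r_0<r_1<\dots$ of the self-adjoint Jacobi matrix
\begin{equation}
T_{jj}=4(M+j)^2\quad(j\ge0),\qquad T_{j-1,j}=T_{j,j-1}=2a\sqrt{j(j+s)}\quad(j\ge1). \label{T}
\end{equation}
Indeed, by (\ref{stokes}) and (\ref{f}), $S(E)=0$ holds exactly when $f=e^{-\frac a2\sinh2x}\sum_{j\ge0}c_jz^{-M-j}$ with a series that converges for all $z\ne0$. After the exponential is extracted, $h$ acts by
\[
z^{-\nu}\mapsto4\nu^2z^{-\nu}+2a(\nu-M)z^{1-\nu}+2a(\nu+M)z^{-1-\nu}.
\]
On $\nu=M,M+1,\dots$ a diagonal rescaling of polynomial growth turns this action into $T$. A convergent series therefore gives an eigenvector of $T$. Conversely, an eigenvector $\xi\in\ell^2$ satisfies $|\xi_j|\le Cj^{-1}(|\xi_{j-1}|+|\xi_{j+1}|)$ for large $j$. It thus decays faster than any exponential and gives a convergent series.

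The off-diagonal entries of $T$, and all entries of its derivatives with respect to $p=\tau$ or $p=s$, are $O(j)$. The min-max principle and the Hellmann--Feynman formula then give
\begin{equation}
r_j=4j^2+O(j),\qquad\partial_pr_j=O(j). \label{r}
\end{equation}
Also $r_0\to4M^2$ as $a\to0$.

\subsection{The Jacobian identity}

Let $X_\pm=W_\pm/S$ and $\ell=\frac12\log(4X_+X_-)$, so that on the real axis
\begin{equation}
|F|=e^\ell|\sin\varphi|. \label{env}
\end{equation}
We regard $E,\tau,s$ as independent variables and write $\{A,B\}_p=A_EB_p-A_pB_E$. We claim that
\begin{equation}
\{\ell,\varphi\}_\tau=\frac\pi4,\qquad\{\ell,\varphi\}_s=\frac\pi2\tr(T-E)^{-1}. \label{jac}
\end{equation}
The first identity holds in both cases and the second in the finite case. To prove them consider the meromorphic function of $E$
\[
G_p=\{\ell,\varphi\}_p+\pi M_p\frac{S_E}{S}=\frac{\{X_+,X_-\}_p}{2iX_+X_-}+\pi M_p\frac{S_E}S,\qquad M_\tau=0,\quad M_s=\tfrac12 .
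\]

We first show that $G_p$ has no poles. At a zero of $W_+$ neither $S$ nor $W_-$ vanishes. Relation (\ref{D}) reads $X_-^2=-1+X_+(DX_--X_+)$, and so
\[
2X_-\{X_+,X_-\}_p=X_+\{X_+,DX_--X_+\}_p .
\]
Hence $G_p$ is regular there, and the zeros of $W_-$ are treated in the same way. Near a zero of $S$, relation (\ref{div}) shows that $\varphi=\pi M+\pi n+SK_1$ with $n\in\mathbb Z$ and $K_1$ holomorphic in all variables. Up to regular terms we then have
\[
\{\ell,\varphi\}_p=-\{\log S,\varphi\}_p=-\pi M_p\,S_E/S-\{S,K_1\}_p ,
\]
so this pole cancels as well. Thus $G_p$ is entire, and its order is at most $1/2$.

Now consider the rays $\arg E=\pm\pi/8$. There the product formula for $S$ and (\ref{r}) give $S_E/S=O(|E|^{-1/2})$ and
\[
S_p/S=O(1)+\sum_{j\ge1}O\!\left(\frac{|E|}{j(j^2+|E|)}\right)=O(\log|E|).
\]
In the Mathieu case both bounds are trivial. Differentiating (\ref{asy}) by Cauchy's estimate we obtain
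\[
\ell_\tau=-\sqrt E+O(\log|E|),\qquad
\varphi_E=\frac{\pi}{4\sqrt E}+O\!\left(\frac{\log|E|}{|E|}\right),\qquad
\ell_E=O\!\left(\frac{\log|E|}{|E|^{1/2}}\right),
\]
while $\ell_s$, $\varphi_\tau$ and $\varphi_s$ are $O(\log|E|)$. Hence $G_\tau\to\pi/4$ and $G_s\to0$ on both rays, and both functions are constant. Since $S_E/S=-\tr(T-E)^{-1}$, this proves (\ref{jac}).

\section{Energy quantization and exceptional points}

\subsection{Pairs of real energies}

In the finite case we fix the branch of $\varphi$ by $\varphi(r_0)=\pi M$. In the Mathieu case we set $M=r_0=\infty$ and fix the branch below. Define $e_n$ by $\varphi(e_n)=n\pi$, so that the $e_n$, $n\in\mathbb Z$, are the zeros of $W_+-W_-$. For integers $k<M$ let $I_k=(e_{k-1},e_k)$. These intervals lie below $r_0$, and the sign of $F$ alternates from one to the next. By (\ref{chi}) and (\ref{w}), the real eigenvalues below $r_0$ are the solutions of $F=1$ in the even sector and of $F=-1$ in the odd sector, with the same multiplicities.

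The function $L=\log|F|$ is strictly concave on $I_k$. Indeed,
\[
L_{EE}=-\sum_n\frac1{(E-e_n)^2}+\sum_j\frac1{(E-r_j)^2},
\]
where the second sum is absent in the Mathieu case. The integers $n(j)=\lfloor\varphi(r_j)/\pi\rfloor$ are distinct, and $E<e_{n(j)}\le r_j$ for $E\in I_k$. Each positive term is therefore compensated by its own negative term, and the term $n=k-1$ is left over. So $L$ has exactly one critical point $\hat E_k$ in $I_k$, a nondegenerate maximum. Its value $L_k$ is real analytic in the parameters. The interval $I_k$ contains two simple eigenvalues if $L_k>0$, one double eigenvalue if $L_k=0$, and none if $L_k<0$.

By (\ref{env}) we have $\{L,\varphi\}_p=\{\ell,\varphi\}_p$. At $\hat E_k$ the left side equals $-\varphi_E\,\partial_pL_k$. Thus (\ref{jac}) and (\ref{phi}) give
\begin{equation}
\partial_\tau L_k=-\frac{\pi}{4\varphi_E(\hat E_k)}<0,\qquad
\partial_sL_k=-\frac{\pi\tr(T-\hat E_k)^{-1}}{2\varphi_E(\hat E_k)}<0. \label{mono}
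\end{equation}

We can also compare different intervals. By (\ref{w}),
\[
\ell_E=\sum_j\frac{E-\re w_j}{|E-w_j|^2}+\sum_j\frac1{r_j-E}>0\qquad\text{for }\tfrac12\le E<r_0 .
\]
Since $|\sin\varphi|$ attains the value $1$ in each interval, (\ref{env}) implies
\begin{equation}
|F(E)|\ge1\ \text{ for some }E\in I_k\text{ with }E\ge\tfrac12
\quad\Longrightarrow\quad L_n>0\ \text{ for }k<n<M. \label{order}
\end{equation}

It remains to identify the eigenvalues in each interval, which we do at weak coupling. When the potential in (\ref{h}) is small, each sector has exactly one eigenvalue near each of its unperturbed values $4n^2$, and no others \cite{K}. These eigenvalues are simple, and they are real by $\mathcal{PT}$-symmetry.

In the finite case let $m$ be the largest integer below $M$. For small $a$ the eigenvalues below $r_0$ are those with $n\le m$. For non-integer $M$ this follows from $r_0\to4M^2$. For integer $M$ we use in addition that $F$ is entire by (\ref{div}), so that $r_0$ is itself an eigenvalue in both sectors by (\ref{chi}). We list these $2m+1$ eigenvalues as
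\[
\lambda_0^+<\lambda_1^-<\lambda_1^+<\dots<\lambda_m^-<\lambda_m^+,
\]
where $\lambda_n^-$ and $\lambda_n^+$ are near $4n^2$ and belong to different sectors. Each $I_k$ contains none or two of them, so $(e_m,r_0)$ contains an odd number. As $F$ has a fixed sign on $(e_m,r_0)$, that interval contains only $\lambda_m^+$. The others are therefore grouped in the pairs $\lambda_{k-1}^+,\lambda_k^-$. By (\ref{order}) with $E=\lambda_1^-$, no $I_k$ to the right of the first pair is empty. Hence
\begin{equation}
\lambda_{k-1}^+,\ \lambda_k^-\in I_k\qquad\text{for }1\le k<M. \label{label}
\end{equation}
In the Mathieu case we choose the branch of $\varphi$, continuously in $g$, so that $\lambda_0^+\in I_1$ for small $g$. Pairing from the bottom and using (\ref{order}) gives (\ref{label}) again.

Since $\lambda_0^+$ is in the even sector, $I_k$ belongs to the even sector for odd $k$ and to the odd sector for even $k$. At weak coupling $L_k>0$ for $1\le k<M$. For $k\le0$ we have $L_k<0$ at weak coupling, and hence at every coupling by (\ref{mono}).

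\subsection{The algebraic energies}

Let $M\ge2$ be an integer. Then $F$ is entire with only real zeros, and $\chi^c/S$ and $\chi^s/S$ are entire by (\ref{chi}). We first show that
\begin{equation}
\chi^c=C_1SP_M,\qquad\chi^s=C_2SQ_M, \label{fact}
\end{equation}
with nonzero $C_1,C_2$ independent of $E$. An eigenfunction is entire in $\theta$, so its coefficients in the basis $b_n$ decay faster than any exponential. By (\ref{tri}) the coefficients with $n\ge M$ obey a closed recurrence, which a rescaling of polynomial growth turns into the eigenvalue equation of $T$. Either they all vanish and $E$ is an algebraic energy, or $E$ is one of the $r_j$. For small $a$ the zeros of $\chi^c$ and $\chi^s$ are simple, and the roots of $P_M$ and $Q_M$ are simple and lie below $r_0$. The two sides of (\ref{fact}) then have the same zeros, which proves it for small $a$. It extends to all $a>0$ by analyticity.

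In particular, the non-algebraic part of the periodic spectrum consists of the real numbers $r_j$. Inserting (\ref{fact}) into (\ref{chi}) gives the quantization conditions in the form
\begin{equation}
1-F\propto f(\omega)f(-\omega)P_M,\qquad1+F\propto f'(\omega)f'(-\omega)Q_M. \label{quant}
\end{equation}
Thus $P_M$ and $Q_M$ have no common root, and their real roots are all the real solutions of $F=\pm1$, with multiplicities. Because the zeros of $F$ are real, $\im(F_E/F)\ne0$ off the real axis. So every non-real root of $P_M$ or $Q_M$ is simple.

Next we examine the half-line $E>e_{M-1}$. For small $a$ the function $|F|$ crosses the value $1$ at $\lambda_{M-1}^+$. It cannot return, since $P_MQ_M$ has no further root. Every $e_n$ with $n\ge M$ must then be a zero of $S$, which means $\varphi(r_j)=\pi(M+j)$. The numbers $\varphi(r_j)/\pi$ are integers and are continuous in $a$, so this holds for all $a>0$. Hence $e_{M-1}$ is always the largest zero of $F$. By the product formula $|F|$ increases from $0$ to $\infty$ beyond it, with positive derivative. This accounts for exactly one simple real algebraic energy at every coupling.

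By (\ref{beta}) we have $\beta_n<0$ for $n<M$. A real diagonal rescaling therefore brings each of the two finite matrices to the form
\[
A=\operatorname{diag}(4n^2)+aB,
\]
with $B$ real, antisymmetric, irreducible tridiagonal and independent of $a$. The eigenvalues of $B$ are distinct and purely imaginary, and one of them vanishes only if the size is odd. The sizes are $M$ and $M-1$, so for large $a$ only one algebraic energy is real. Hence $L_k<0$ for large $a$, and by (\ref{mono}) each $L_k$ with $1\le k<M$ has exactly one zero $a_k=\zeta_k/4$.

At $a_k$ the interval $I_k$ contains a double root $E_k$. An irreducible tridiagonal matrix has one-dimensional eigenspaces, so there is a Jordan chain $(A-E_k)\xi'=\xi$, $(A-E_k)\xi=0$, with real vectors. For $\eta=\operatorname{diag}((-1)^n)$ the matrix $\eta A$ is symmetric, and therefore $\xi^T\eta\xi=\xi^T\eta(A-E_k)\xi'=0$. Half of $|\xi|^2$ thus sits on odd $n$, and
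\begin{equation}
E_k|\xi|^2=\xi^TA\xi=\sum_n4n^2\xi_n^2\ge2|\xi|^2. \label{two}
\end{equation}
For $k+1<M$ we can now apply (\ref{order}). It shows that $L_{k+1}>0$ at $a_k$, that is, $\zeta_k<\zeta_{k+1}$.

We have found all multiple roots. At $(E_k,\zeta_k)$ both $F_{EE}$ and $\partial_\zeta F$ are nonzero. The square of the difference of the two merging roots, and with it the discriminant, therefore has a simple zero. For $\zeta>\zeta_k$ the real roots are exhausted by the pairs in $I_n$ with $n>k$ and the root beyond $e_{M-1}$. So the $k$-th pair stays non-real. This proves (A) for integer $M$.

For $M=\frac32,\frac52,\dots$ relation (\ref{div}) shows that $\tilde F=(W_++W_-)/S$ is entire. It is real on the real axis and has only real zeros. The two antiperiodic sectors are the problems with mixed Neumann and Dirichlet conditions, and (\ref{chi}) is replaced by
\[
[f+f_+,f-f_-]=-S(\tilde F+i),\qquad[f-f_+,f+f_-]=S(\tilde F-i).
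\]
The derivation of (\ref{fact}) applies unchanged, with unperturbed values $(2n+1)^2$. The two characteristic polynomials thus divide $\tilde F+i$ and $\tilde F-i$, respectively. They therefore have no real root and no common root. Their roots are simple because $\tilde F_E$ has no non-real zeros. This completes the proof of (A).

\section{The double scaling limit to the complex Mathieu equation}

\subsection{A flow equation for the exceptional points}

Fix $k\ge1$ and let $s\ge2k+1$ be real, so that $M\ge k+1$. The quantity $L_k$ is positive for small $a$. It is negative for large $a$, because this holds at $s=2k+1$ and $L_k$ decreases with $s$. By (\ref{mono}) it has a unique zero $a_k(s)$, which is real analytic and decreasing in $s$. Let $E_k(s)<r_0$ be the corresponding double eigenvalue and put $g_k(s)=sa_k(s)$. The quotient of the two derivatives in (\ref{mono}) gives the exact flow equation
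\begin{equation}
\frac{d\log g_k}{ds}=\frac1s-2\tr\left(T-E_k(s)\right)^{-1}. \label{flow}
\end{equation}

To find the sign of the right side we need the bound $E_k(s)>1$. For integer $M$ it follows from (\ref{two}). Otherwise let $m=\lfloor M\rfloor\ge k+1$. By (\ref{beta}), a real rescaling of polynomial growth makes the infinite matrix $A$ of the relevant sector antisymmetric on the links $(n-1,n)$ with $n\le m$, and symmetric on the others. Its symmetric part is $\operatorname{diag}(4n^2)_{n<m}\oplus T'$, where $T'$ has diagonal entries $4n^2$, $n\ge m$, and off-diagonal entries $\sqrt{\beta_n}$, $n>m$.

Compare $T'$ with the matrix (\ref{T}) at $s'=2m-1$ and $a'=a_k(s')$. The diagonals agree. The off-diagonal entries of $T'$ are smaller, since $M>m$ and $a_k(s)<a'$. Replacing the components $\xi_n$ of a trial vector by $(-1)^n|\xi_n|$ we conclude that
\[
T'\ge r_0(a',s')>E_k(s')\ge2 .
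\]
The double eigenvalue $E_k(s)$ has a Jordan chain of rapidly decaying real vectors, and $\eta A$ is symmetric for $\eta=\operatorname{diag}((-1)^{\min(n,m)})$. As before the eigenvector satisfies $\xi^T\eta\xi=0$. Hence $\xi_0^2\le|\xi|^2/2$, where $\xi_0=0$ in the odd sector. This gives the required bound,
\[
E_k(s)|\xi|^2=\xi^TA\xi>2\left(|\xi|^2-\xi_0^2\right)\ge|\xi|^2 .
\]

The matrix $T-E_k$ is positive, so the Cauchy--Schwarz inequality gives $((T-E_k)^{-1})_{jj}\ge1/(T_{jj}-E_k)$. Therefore
\begin{equation}
\tr(T-E_k)^{-1}\ge\sum_{j\ge0}\frac1{(s+1+2j)^2-E_k}>\sum_{j\ge0}\frac1{(s+2j)(s+2j+2)}=\frac1{2s}. \label{tel}
\end{equation}
By (\ref{flow}), $g_k(s)$ is strictly decreasing on $s\ge2k+1$.

\subsection{The Mathieu spectrum and the rate of convergence}

In the Mathieu case $S$ does not depend on $E$, so $F$ is entire with only real zeros. By (\ref{chi}) the two sectors have no common eigenvalue, and all non-real eigenvalues are simple. The real eigenvalues are the pairs in the intervals $I_k$, $k\ge1$. Let $g_k^\infty$ be the zero of the decreasing function $L_k(g)$, with $g_k^\infty=\infty$ if there is none.

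The characteristic function $\chi$ of the relevant sector is entire in $(E,a^2,g)$. Let $g'<g_k^\infty$. For $a=0$ and $0\le g\le g'$ the two zeros of $\chi$ that start from $4(k-1)^2$ and $4k^2$ are simple. For large $s$ they remain simple along $a=g/s$, $0\le g\le g'$, and so $g_k(s)>g'$. As $g_k(s)\le g_k(2k+1)$, it follows that $g_k^\infty$ is finite.

At $g_k^\infty$ there is a double eigenvalue $E_k^\infty$, at which $\chi=\chi_E=0$ and, by (\ref{mono}), $\chi_{EE}\chi_g\ne0$. By the implicit function theorem the equations $\chi=\chi_E=0$ with $a^2=g^2/s^2$ have a unique solution near $(E_k^\infty,g_k^\infty)$. It is real and analytic in $s^{-2}$. For $g$ near $g_k^\infty$ and large $s$, a small disc around $E_k^\infty$ contains only the two zeros that we have just followed. The solution is therefore $(E_k(s),g_k(s))$. This proves the convergence and the analyticity in (C).

Passing to the limit in (\ref{two}) gives $E_k^\infty\ge2$, and then (\ref{order}) gives $g_k^\infty<g_{k+1}^\infty$. Every eigenvalue lies within $2g$ of some $4n^2$, so the $k$-th pair cannot merge before $g=2k-1$. Hence $g_k^\infty\to\infty$. All eigenvalues are continuations of those at $g=0$, and by (\ref{label}) each belongs to one of the pairs. The description of the periodic eigenvalues in (B) follows.

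For a real quasi-momentum $t$ the Bloch eigenvalues are the zeros of $D-2\cos t$. By (\ref{D}),
\[
W_+W_-(D-2\cos t)=4g+F_t,\qquad F_t=(W_+-e^{it}W_-)(W_+-e^{-it}W_-).
\]
The function $F_t$ has only real zeros, so its logarithmic derivative has only real and simple zeros. A multiple solution of $F_t=-4g$ is therefore real and exactly double. For $t=\pi$ and real $E$ we have $F_\pi=(W_++W_-)^2\ge0$, so there is no real solution at all. This completes the proof of (B).

Finally we expand (\ref{flow}) for large $s$, where $a=O(s^{-1})$. Write $T-E_k=\Omega^{1/2}(1+\Gamma)\Omega^{1/2}$ with $\Omega=\operatorname{diag}(T_{jj}-E_k)$. The matrix $\Gamma$ has zero diagonal and norm $O(a/M)=O(s^{-2})$. Hence $\tr(T-E_k)^{-1}=(1+O(s^{-4}))\tr\Omega^{-1}$. The difference of the two sums in (\ref{tel}) is
\[
\tr\Omega^{-1}-\frac1{2s}=\sum_{j\ge0}\frac{E_k-1}{[(s+1+2j)^2-E_k][(s+1+2j)^2-1]}=\frac{E_k^\infty-1}{6s^3}+O(s^{-4}).
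\]
Thus $d\log g_k/ds=-(E_k^\infty-1)/(3s^3)+O(s^{-4})$. Integrating from $s$ to $\infty$ and using the analyticity in $s^{-2}$ we arrive at (\ref{rate}), which completes the proof of (C).

As an illustration, insert the known values $g_1^\infty\approx1.46877$ and $E_1^\infty\approx2.0887$ \cite{BC} into the first two terms of (\ref{rate}). At $4N-1=11$ this gives $1.47097$, to be compared with the value $1.47098$ in table 1 of \cite{F1}.

The result also explains the numerical observations in \cite{F2,F3}. The quantity tabulated in \cite{F2} is $N\zeta_k=(1+1/s)g_k(s)$. It therefore decreases strictly to $g_k^\infty$, with an error asymptotic to $g_k^\infty/(4N)$. The family in \cite{F3} contains a further parameter $\lambda$ and truncates at level $M$ when $N=M+(M-1)\lambda$. After a shift of $E$ its recurrence relations have the coefficients (\ref{beta}) with $2a=(1+\lambda)\zeta$. For $\lambda>-1$ its algebraic energies are thus described by (A), and its critical values of $N\zeta$ are
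\[
\left(1+\frac{1-\lambda}{(1+\lambda)s}\right)g_k(s).
\]
The error is of order $s^{-2}$ for $\lambda=1$ and of order $s^{-1}$ otherwise. So the choice $\lambda=1$, singled out numerically in \cite{F3}, is asymptotically optimal for every exceptional point.

\section{Conclusions}

We have shown that the algebraic energies of $\mathcal H_N$ at every level $2N$, and the periodic eigenvalues of the complex Mathieu equation, become complex in the same way. Neighbouring levels merge in pairs from the bottom of the spectrum upwards, each pair exactly once and in an exceptional point of second order. The flow equation (\ref{flow}) connects the exceptional points at different levels. It makes each positive zero of the discriminants, multiplied by $N-1/4$, a rigorous upper bound for the corresponding Mathieu double point.

Our arguments use the reality of the coupling through (\ref{w}), so they do not cover the complex zeros of the discriminants. Nor have we classified the crossings of a real algebraic energy with the non-algebraic levels $r_j$, which the discriminants do not detect.

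\end{document}
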